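\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\curl}{\nabla\times}
\newcommand{\Dc}{\cD^{1,p}(\mathrm{curl};\R^3)}
\newcommand{\Sc}{S_{p,\mathrm{curl}}}
\newcommand{\rh}{\rightharpoonup}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\title[Compactness in Sobolev-curl inequalities]
{A short proof of compactness in Sobolev-curl inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

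\begin{abstract}
Mederski and Szulkin proved that for $1<p<3$ the best constant in the
Sobolev-curl inequality in $\R^3$ is attained, and that minimizing sequences
on a Nehari-type constraint are compact up to translations and dilations.
We give a short proof of their theorem from textbook tools. We pass to a
bilinear form of the inequality and apply one elementary truncation to each
of its two arguments. This replaces the concentration-compactness analysis,
the local compactness theorem for the nonlinear divergence constraint, and
the proof that the curls converge almost everywhere. The argument also covers
axially symmetric fields and the classical Sobolev inequality.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $1<p<N$ and $p^*:=Np/(N-p)$, and write $|\cdot|_r$ for the $L^r$-norm.
The best constant $S_p$ in the Sobolev inequality
\begin{equation}\label{eq:Sob}
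|\nabla u|_p^p\ge S_p|u|_{p^*}^p,\qquad u\in\cD^{1,p}(\R^N),
\end{equation}
was found by Aubin \cite{Aubin} and Talenti \cite{Talenti}. Lions
\cite{Lions} showed that normalized minimizing sequences can lose compactness
only through translations and dilations.

We are concerned with the counterpart of this result for the curl operator,
so $N=3$ until Section~\ref{sec:scalar}. Consider the space
\[
\Dc:=\big\{u\in L^{p^*}(\R^3,\R^3):\curl u\in L^p(\R^3,\R^3)\big\}
\]
with the norm $(|u|_{p^*}^2+|\curl u|_p^2)^{1/2}$, and its subspaces
\[
\cV:=\{v\in\Dc:\dv v=0\},\qquad \cW:=\{w\in\Dc:\curl w=0\}.
\]
All derivatives are distributional. As the curl vanishes on $\cW$, it can
control only the distance
\[
d(u):=\inf_{w\in\cW}|u+w|_{p^*}.
\]
The {\em Sobolev-curl inequality}, with its best constant $\Sc$, is
\begin{equation}\label{eq:SC}
|\curl u|_p^p\ge\Sc\,d(u)^p,\qquad u\in\Dc,
\end{equation}
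and the associated equation is
\begin{equation}\label{eq:EL}
\curl\big(|\curl u|^{p-2}\curl u\big)=|u|^{p^*-2}u\quad\text{in }\R^3.
\end{equation}
For $p=2$ this problem comes from nonlinear Maxwell equations, and an
optimizer was obtained by Mederski and Szulkin \cite{MS21}. For $p=3/2$ it is
related to zero modes of Dirac operators \cite{FLzero}, and compactness of
minimizing sequences is due to Frank and Loss \cite{FL}. The whole range
$1<p<3$ was settled by Mederski and Szulkin in \cite{MS}.

To state their result, put
\[
J(u):=\frac1p|\curl u|_p^p-\frac1{p^*}|u|_{p^*}^{p^*},\qquad u\in\Dc.
\]
A {\em solution} of \eqref{eq:EL} is a critical point of $J$, and a
{\em ground state} is a nontrivial solution at which $J$ is least. Let
\begin{align*}
\cM&:=\big\{u\in\Dc:\dv(|u|^{p^*-2}u)=0\big\},\\
\cN&:=\big\{u\in\cM\setminus\cW:|\curl u|_p^p=|u|_{p^*}^{p^*}\big\}.
\end{align*}
Denote by $\cH_p$ the best constant in $|\curl v|_p^p\ge\cH_p|\nabla v|_p^p$,
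$v\in\cV$, and set $T_{s,y}u:=s^{3/p^*}u(s\cdot+y)$ for $s>0$, $y\in\R^3$.

\begin{Th}[{\cite[Theorem 1.1]{MS}}]\label{Th:main}
Let $1<p<3$.

(a) $\Sc>S_p\cdot\cH_p$.

(b) Every minimizing sequence for $J$ on $\cN$ has a subsequence $(u_n)$ such
that, for suitable $s_n>0$ and $y_n\in\R^3$, the fields $T_{s_n,y_n}u_n$
converge in $\Dc$ to a minimizer for $J$ on $\cN$.

(c) $\min_{\cN}J=\frac13\Sc^{3/p}$. Each minimizer is a ground state of
\eqref{eq:EL} and gives equality in \eqref{eq:SC}. Conversely, if
$u\in\Dc\setminus\cW$ gives equality in \eqref{eq:SC}, then $t(u+w)\in\cN$
for exactly one pair $(t,w)\in(0,\infty)\times\cW$, and this field minimizes
$J$ on $\cN$.
\end{Th}

Our aim is a simpler proof of this theorem. The difficulty is that neither
side of \eqref{eq:SC} splits in an obvious way along a weakly convergent
sequence. In \cite{FL} and \cite{MS} it is overcome by two separate
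convergence theorems. The first says that bounded subsets of $\cM$ are
relatively compact in $L^r_{loc}$ for $r<p^*$. The second says that the curls
of a suitable minimizing sequence converge almost everywhere. In \cite{MS}
both rest on concentration-compactness, and one also has to differentiate the
functional $d$ and to show that the weak limit solves \eqref{eq:EL}.

None of these steps occurs below. If $u\in\cM$, then $|u|^{p^*-2}u=\curl h$
for some $h$, and
\[
|u|_{p^*}^{p^*}=\int_{\R^3}\langle v,\curl h\rangle\,dx,
\]
where $v$ is the divergence-free part of $u$. We regard $v$ and $h$ as
independent unknowns. Both lie in ordinary Sobolev spaces, and the integral
splits under weak convergence because it is bilinear. It remains to split the
norms of $\curl v$ and $\curl h$. This is done in Lemma~\ref{lem:trunc}: after
a change of the remainder which is small in the critical Lebesgue norm, the
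half of the Brezis--Lieb lemma that we need follows from weak lower
semicontinuity. The bilinear form also yields \eqref{eq:EL} directly, and we
prove (a) without the classification of the optimizers in \eqref{eq:Sob}.

Several ingredients have precedents. The duality between the exponents $p$ and
$(p^*)'$ appears for $p=3/2$ in \cite[Section 9]{FLzero}, and for all $p$ in
the work of Mederski \cite{Med}, where Theorem~\ref{Th:main} is taken as
known. For $p=3/2$ the passage from $u$ to $h$ is, up to the gauge, the
inverse iteration of \cite{Med}. Wang and Zhang \cite[Section 4]{WZ} split the
quadratic form $\int\langle v,\curl v\rangle$ in the same way for a different
quotient on closed manifolds, and then use concentration-compactness.
Truncated remainders serve as test functions in proofs of almost everywhere
convergence of derivatives \cite{BM,DMM,dVW}, \cite[Section 8]{FL}, and
logarithmic cut-offs are classical. The concluding convexity step is Lieb's
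missing mass argument \cite{Lieb,BL}. What we add is Lemma~\ref{lem:trunc},
which requires neither an equation nor minimality, and its use on both sides
of the duality.

The same proof gives the compactness and existence statements of
\cite[Theorems 1.3 and 1.4]{MS}. Let $X\subset\Dc$ be the space of fields
equivariant under rotations about the $x_3$-axis, or its subspace of fields
parallel to $(-x_2,x_1,0)$, or its subspace of fields orthogonal to
$(-x_2,x_1,0)$. Let $S_X$ be the best constant in \eqref{eq:SC} for $u\in X$.

\begin{Th}[\cite{MS}]\label{Th:sym}
Theorem \ref{Th:main}(b) holds with $\cN\cap X$ in place of $\cN$ and with
$y_n$ on the $x_3$-axis. The minimum of $J$ on $\cN\cap X$ is
$\frac13S_X^{3/p}$, and the minimizers solve \eqref{eq:EL}.
\end{Th}

Section~\ref{sec:setting} contains the bilinear inequality and the truncation
lemma, and Section~\ref{sec:proof} completes the proof of
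Theorem~\ref{Th:main}. The last two sections are supplements, on
Theorem~\ref{Th:sym} and on the result of Lions.

\section{Functional setting and preliminaries}\label{sec:setting}

For $1<r<3$ let $r^*:=3r/(3-r)$ and
\[
\cD^{1,r}:=\big\{v\in L^{r^*}(\R^3,\R^3):\nabla v\in L^r\big\}.
\]
This is the completion of $\cC_0^\infty(\R^3,\R^3)$ in the norm
$|\nabla\cdot|_r$, where matrices carry the Euclidean norm. By Rellich's
theorem, a bounded sequence in $\cD^{1,r}$ has a subsequence which converges
weakly, in $L^1_{loc}$ and a.e. The letter $C$ stands for various positive
constants.

Besides basic properties of Lebesgue and Sobolev spaces we use two classical
facts, see \cite[Chapters I--III and V]{Stein}. The Hardy--Littlewood maximal
operator is bounded on $L^r$ for $r>1$. For $\Gamma(x):=(4\pi|x|)^{-1}$ and
$1<r<3$, the Hardy--Littlewood--Sobolev and Calder\'on--Zygmund inequalities
give
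\begin{equation}\label{eq:CZ}
|\nabla(\Gamma*f)|_{r^*}+|\nabla^2(\Gamma*f)|_r\le C|f|_r,
\qquad f\in\cC_0^\infty(\R^3).
\end{equation}
We first recall the construction of vector potentials.

\begin{Lem}\label{lem:pot}
Let $1<r<3$, $f\in L^r(\R^3,\R^3)$ and $\dv f=0$. There is exactly one
$v\in L^{r^*}(\R^3,\R^3)$ with $\curl v=f$ and $\dv v=0$. It belongs to
$\cD^{1,r}$, and $|\nabla v|_r\le C|f|_r$.
\end{Lem}

\begin{proof}
A field in $L^r$ or $L^{r^*}$ with zero curl and divergence is harmonic, so it
vanishes by the mean value property. This proves uniqueness. By \eqref{eq:CZ},
$Ag:=\curl(\Gamma*g)$ extends from test fields to a bounded operator
$A:L^r(\R^3,\R^3)\to\cD^{1,r}$. The identities $\dv Ag=0$ and
$\curl(\curl Ag)=-\Delta Ag=\curl g$ persist by continuity. Hence
$\curl Af-f\in L^r$ has zero curl and divergence, and we may take $v=Af$.
\end{proof}

Taking $f=\curl u$ we see that $\Dc=\cV\oplus\cW$, $\cV\subset\cD^{1,p}$ and
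$\cH_p>0$. If $v$ is the $\cV$-component of $u$, then
$d(u)\le|v|_{p^*}\le C|\curl u|_p$. Moreover, $d(u)>0$ for $u\notin\cW$
because $\cW$ is closed in $L^{p^*}$. Thus $0<\Sc<\infty$. Put
\[
K:=\Sc^{-1/p},\qquad q:=(p^*)'=\frac{3p}{4p-3},
\]
where the prime denotes the conjugate exponent. Then
\[
1<q<3,\qquad q^*=p',\qquad \frac1p+\frac1q=\frac43.
\]
For $u\in\Dc$ and $h\in\cD^{1,q}$ define
\begin{equation}\label{eq:b}
b(u,h):=\int_{\R^3}\langle u,\curl h\rangle\,dx
=\int_{\R^3}\langle\curl u,h\rangle\,dx.
\end{equation}
The two integrals agree because they do so for test fields $h$ and both are
continuous in $h\in\cD^{1,q}$. The second one shows that $b(u+w,h)=b(u,h)$ for
$w\in\cW$. Applying H\"older's inequality to the first one, we obtain
\begin{equation}\label{eq:bil}
b(u,h)\le d(u)\,|\curl h|_q\le K|\curl u|_p\,|\curl h|_q.
\end{equation}
For $u\in\cM$, Lemma~\ref{lem:pot} with $r=q$ provides $h_u\in\cD^{1,q}$ such
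that
\begin{equation}\label{eq:hu}
\curl h_u=|u|^{p^*-2}u,\qquad\text{and so}\qquad
b(u,h_u)=|\curl h_u|_q^q=|u|_{p^*}^{p^*}.
\end{equation}

\begin{Lem}\label{lem:M}
A field $u\in\Dc$ lies in $\cM$ if and only if $|u|_{p^*}=d(u)$. Every coset
$u+\cW$ contains exactly one element of $\cM$.
\end{Lem}

\begin{proof}
If $u\in\cM$, then $|u|_{p^*}^{p^*}\le d(u)|u|_{p^*}^{p^*-1}$ by
\eqref{eq:bil} and \eqref{eq:hu}, hence $|u|_{p^*}=d(u)$. If $|u|_{p^*}=d(u)$,
then differentiating $|u+t\nabla\varphi|_{p^*}^{p^*}$ at $t=0$ for
$\varphi\in\cC_0^\infty(\R^3)$ gives $u\in\cM$. Finally, $u+\cW$ is a closed
convex subset of the uniformly convex space $L^{p^*}$, so it has a unique
element of least norm.
\end{proof}

The next lemma is the main tool. If the curls converged a.e., the Brezis--Lieb
lemma would give its conclusion with $z_n=v_n-v$. The freedom to modify the
remainder makes that hypothesis unnecessary.

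\begin{Lem}\label{lem:trunc}
Let $1<r<3$. Suppose that $v_n\rh v$ in $\cD^{1,r}$, $v_n\to v$ a.e.\ and
$|\curl v_n|_r^r\to m$. For every $\eps>0$ there are $z_n\in\cD^{1,r}$ such
that
\[
|v_n-v-z_n|_{r^*}\to0\quad\text{and}\quad
\limsup_{n\to\infty}|\curl z_n|_r\le\big(m-|\curl v|_r^r\big)^{1/r}+\eps.
\]
\end{Lem}

\begin{proof}
Let $a_n:=v_n-v$ and $\rho(x):=e^{-|x|^2}$, and fix $\delta>0$ such that
$\delta(|\nabla a_n|_r+|\nabla\rho|_r)\le\eps$ for all $n$. Take
$\eta\in\cC^\infty(\R,[0,1])$ with $\eta=0$ on $(-\infty,-2]$, $\eta=1$ on
$[0,\infty)$ and $|\eta'|\le1$. Define
\[
\chi_n:=\eta\Big(\delta\log\frac{|a_n|}{\rho}\Big),\qquad z_n:=\chi_na_n,
\]
with $\chi_n:=0$ where $a_n=0$. Since $a_n\to0$ a.e., also $\chi_n\to0$ a.e.
Since $\chi_n=1$ where $|a_n|\ge\rho$, we have
$|a_n-z_n|\le\min\{|a_n|,\rho\}$. So $|a_n-z_n|_{r^*}\to0$ by dominated
convergence.

Both $\chi_n$ and $z_n/\rho$ are smooth Lipschitz functions of $a_n/\rho$, so
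the chain rule applies. As $\nabla\chi_n=0$ a.e.\ outside the set
$\{0<|a_n|<\rho\}$, it gives
\[
|a_n|\,|\nabla\chi_n|\le\delta\big(|\nabla a_n|+|\nabla\rho|\big)
\quad\text{a.e.}
\]
Hence $z_n\in\cD^{1,r}$, and the last term in
\[
\curl z_n=\chi_n\curl v_n-\chi_n\curl v+\nabla\chi_n\times a_n
\]
has $L^r$-norm at most $\eps$. The middle term tends to $0$ in $L^r$ by
dominated convergence. For the same reason $\chi_n\phi\to0$ in $L^{r'}$ for
each $\phi\in L^{r'}$, and therefore $(1-\chi_n)\curl v_n\rh\curl v$ in $L^r$.
Using $\chi_n^r+(1-\chi_n)^r\le1$ and weak lower semicontinuity, we bound the
first term by
\[
\limsup_{n\to\infty}|\chi_n\curl v_n|_r^r
\le m-\liminf_{n\to\infty}|(1-\chi_n)\curl v_n|_r^r
\le m-|\curl v|_r^r.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{Th:main}}\label{sec:proof}

The maps $T_{s,y}$ preserve $|\cdot|_{p^*}$, $|\nabla\cdot|_p$,
$|\curl\cdot|_p$ and the sets $\cV$, $\cW$, $\cN$. To choose $s_n$ and $y_n$
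we use a refined Sobolev inequality of a known type \cite{GMO,PP}. It takes the
place of the theorem of Solimini \cite{Sol} quoted in \cite{MS}. We include a
proof, which follows Hedberg's method \cite{Hed}.

\begin{Lem}\label{lem:ref}
For $v\in\cD^{1,p}$ let
$\Lambda(v):=\sup_{s,y}\big|\frac1{|B|}\int_BT_{s,y}v\,dx\big|$, where $B$ is
the unit ball. Then
\[
|v|_{p^*}\le C\Lambda(v)^{p/3}|\nabla v|_p^{p/p^*}.
\]
\end{Lem}

\begin{proof}
$\Lambda$ is a seminorm bounded by $C|\cdot|_{p^*}$, so by density we may
assume $0\ne v\in\cC_0^\infty$. Let $M>0$ be the maximal function of
$|\nabla v|$ and let $v_s(y):=\frac1{|B|}\int_Bv(y+sx)\,dx$. Then $v_0=v$,
$|\partial_sv_s(y)|\le M(y)$ and $|v_s(y)|\le s^{-3/p^*}\Lambda(v)$. Hence
\[
|v(y)|\le sM(y)+s^{-3/p^*}\Lambda(v)\quad\text{for all }s>0.
\]
The choice $s=(\Lambda(v)/M(y))^{p/3}$ gives
$|v|\le2\Lambda(v)^{p/3}M^{p/p^*}$. Now take the $L^{p^*}$-norm and use
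$|M|_p\le C|\nabla v|_p$.
\end{proof}

Let $Q(u):=|\curl u|_p^p/d(u)^p$ for $u\in\Dc\setminus\cW$, so that
$\Sc=\inf Q$. As in \cite{MS}, $Q$ and $J$ are related by scaling.

\begin{Lem}\label{lem:N}
For $u\in\Dc\setminus\cW$ there is exactly one pair
$(t,w)\in(0,\infty)\times\cW$ with $t(u+w)\in\cN$, and
$J(t(u+w))=\frac13Q(u)^{3/p}$. Consequently $\inf_\cN J=\frac13\Sc^{3/p}$.
\end{Lem}

\begin{proof}
Since $\cM$ is a cone, Lemma~\ref{lem:M} determines $w$. Then $t$ is determined
by $t^p|\curl u|_p^p=t^{p^*}d(u)^{p^*}$. If $\mu$ is this common value, then
$J(t(u+w))=\mu/3$ and $Q(u)=\mu^{1-p/p^*}=\mu^{p/3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:main}]
Put $m:=\Sc^{3/p}=K^{-3}$.

(b) Let $(u_n)\subset\cN$ be a minimizing sequence and let $v_n$ be the
$\cV$-component of $u_n$. By Lemma~\ref{lem:N},
$|\curl v_n|_p^p=|u_n|_{p^*}^{p^*}=3J(u_n)\to m$. So $(v_n)$ is bounded in
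$\cD^{1,p}$ by Lemma~\ref{lem:pot}, while $|v_n|_{p^*}\ge|u_n|_{p^*}$ by
Lemma~\ref{lem:M}. In view of Lemma~\ref{lem:ref}, after replacing $u_n$ with
a suitable $T_{s_n,y_n}u_n$ we have
\begin{equation}\label{eq:nonvan}
\Big|\int_Bv_n\,dx\Big|\ge c>0\quad\text{for all }n.
\end{equation}
Let $h_n:=h_{u_n}$. By \eqref{eq:hu},
\[
b(v_n,h_n)=b(u_n,h_n)=|\curl h_n|_q^q=|u_n|_{p^*}^{p^*}\to m,
\]
and $(h_n)$ is bounded in $\cD^{1,q}$ by Lemma~\ref{lem:pot}. Along a
subsequence, $v_n\rh v$ in $\cD^{1,p}$, $h_n\rh h$ in $\cD^{1,q}$, and both
sequences converge a.e. We have $\dv v=0$, and $v\ne0$ by \eqref{eq:nonvan},
so $\curl v\ne0$ by Lemma~\ref{lem:pot}. Thus
\[
\alpha:=\frac{|\curl v|_p^p}m\in(0,1],\qquad
\beta:=\frac{|\curl h|_q^q}m\in[0,1].
\]

We claim that $\alpha=\beta=1$. Given $\eps>0$, apply Lemma~\ref{lem:trunc} to
$(v_n)$ with $r=p$ and to $(h_n)$ with $r=q$, and call the resulting sequences
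$(z_n)$ and $(k_n)$. The two expressions in \eqref{eq:b} give
\begin{align*}
|b(v_n-v,h_n-h)-b(z_n,k_n)|
&\le|v_n-v-z_n|_{p^*}\,|\curl(h_n-h)|_q\\
&\quad+|\curl z_n|_p\,|h_n-h-k_n|_{q^*}\to0.
\end{align*}
Since $b(v_n-v,h)\to0$ and $b(v,h_n-h)\to0$ by weak convergence, it follows
that
\[
m=\lim_{n\to\infty}b(v_n,h_n)=b(v,h)+\lim_{n\to\infty}b(z_n,k_n).
\]
We estimate both terms by \eqref{eq:bil}, let $\eps\to0$ and divide by
$Km^{1/p+1/q}=m$. This gives the first inequality in
\begin{equation}\label{eq:key}
1\le\alpha^{1/p}\beta^{1/q}+(1-\alpha)^{1/p}(1-\beta)^{1/q}
\le\big(\alpha^{p^*/p}+(1-\alpha)^{p^*/p}\big)^{1/p^*};
\end{equation}
the second is H\"older's inequality in $\R^2$ with exponents $p^*$ and $q$. As
$p^*>p$ and $\alpha>0$, we must have $\alpha=1$. The first inequality then
gives $\beta=1$, as claimed.

By uniform convexity, $\curl u_n=\curl v_n\to\curl v$ in $L^p$ and
$\curl h_n\to\curl h$ in $L^q$. The map $f\mapsto|f|^{q-2}f$ is continuous from
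$L^q$ to $L^{p^*}$, hence
\[
u_n=|\curl h_n|^{q-2}\curl h_n\to u:=|\curl h|^{q-2}\curl h
\quad\text{in }L^{p^*}.
\]
So $u_n\to u$ in $\Dc$ and $|\curl u|_p^p=|u|_{p^*}^{p^*}=m$. The field
$|u|^{p^*-2}u=\curl h$ is divergence-free. Therefore $u\in\cN$ and
$J(u)=m/3=\inf_\cN J$.

\medskip

(c) The infimum is attained by (b). Its value and both assertions on equality
in \eqref{eq:SC} follow from Lemma~\ref{lem:N}. Let $u$ be any minimizer, so
that $|\curl u|_p^p=|u|_{p^*}^{p^*}=m$ and
$K|\curl h_u|_q=m^{1/q-1/3}=m^{1/p'}$. By \eqref{eq:bil} and Young's
inequality, every $z\in\Dc$ satisfies
\[
\int_{\R^3}\langle|u|^{p^*-2}u,z\rangle\,dx=b(z,h_u)
\le m^{1/p'}|\curl z|_p\le\frac1p|\curl z|_p^p+\frac m{p'}.
\]
The two outer expressions are differentiable in $z$ and are equal at $z=u$.
So their derivatives agree there, which means that $J'(u)=0$. Every nontrivial
solution lies in $\cN$, as one sees by testing with the solution itself and
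with $\nabla\varphi$, $\varphi\in\cC_0^\infty(\R^3)$. Hence $u$ is a ground
state.

\medskip

(a) Let $v=(v^1,v^2,v^3)\ne0$ be the $\cV$-component of a minimizer. As in
\cite{MS}, we start from
\[
\Sc\,d(v)^p=|\curl v|_p^p\ge\cH_p|\nabla v|_p^p
\ge\cH_p\big|\nabla|v|\big|_p^p\ge\cH_pS_p|v|_{p^*}^p\ge\cH_pS_p\,d(v)^p.
\]
It suffices to show that the second inequality is strict. Suppose it is not.
Since $\partial_i|v|=\langle v,\partial_iv\rangle/|v|$ where $v\ne0$, each
$\partial_iv$ is then parallel to $v$ a.e.\ on this set. Hence
$v^i\partial_iv^j=v^j\partial_iv^i$ a.e.\ in $\R^3$, and summation over $i$
gives
\[
\langle v,\nabla v^j\rangle=v^j\dv v=0,\qquad j=1,2,3.
\]
Let $\psi\in\cC_0^\infty(\R^3\setminus\{0\})$ and $F_j:=\psi(v)v^jv$. By the
chain rule and the last identity, $\dv F_j=0$. Also $F_j\in L^1$, because
$|F_j|\le C|v|^{p^*}$. So the Fourier transform $\widehat F_j$ is continuous
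and $\langle\xi,\widehat F_j(\xi)\rangle=0$ for all $\xi$, which forces
$\widehat F_j(0)=0$, that is, $\int_{\R^3}F_j\,dx=0$. Taking the $j$-th
component and summing over $j$, we get $\int_{\R^3}\psi(v)|v|^2\,dx=0$. As
$\psi$ is arbitrary, $v=0$, a contradiction.
\end{proof}

\section{Symmetry}\label{sec:symmetry}

Each of the three spaces $X$ is the set of fixed points of an action
\[
(g\star u)(x):=\tau(g)\,g\,u(g^{-1}x),\qquad g\in G.
\]
In the order in which they were listed, $(G,\tau)$ is $(SO(2)\times\{1\},1)$,
$(O(2)\times\{1\},\det)$ and $(O(2)\times\{1\},1)$. These actions preserve
$|\cdot|_{p^*}$, $|\curl\cdot|_p$, $\cV$, $\cW$ and $\cN$.

\begin{proof}[Proof of Theorem \ref{Th:sym}]
Let $u\in X\setminus\cW$. By uniqueness, its $\cV$-component and the field
$t(u+w)$ of Lemma~\ref{lem:N} belong to $X$. In particular
$\inf_{\cN\cap X}J=\frac13S_X^{3/p}$. Inequality \eqref{eq:bil} holds with
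$K=S_X^{-1/p}$ for $u\in X$ and all $h\in\cD^{1,q}$. Since $\rho$ is radial,
the fields $z_n$ in Lemma~\ref{lem:trunc} lie in $X$ if the $v_n$ do. So the
proof of Theorem~\ref{Th:main}(b) applies with this $K$ and $m=K^{-3}$,
provided we can get $v\ne0$ with translations along the axis.

For this we count balls, as in \cite[Lemma 4.1]{MS}. Choose $s_n$, $y_n$ with
$|\int_BT_{s_n,y_n}v_n\,dx|\ge c>0$, and let $y_n'$ be the projection of $y_n$
on the axis. By H\"older's inequality and symmetry, the integral of
$|v_n|^{p^*}$ over each ball $gy_n+s_nB$, $g\in G$, is at least some $c'>0$.
The number of pairwise disjoint balls of this kind is therefore bounded, and so
$|y_n-y_n'|\le Rs_n$ for some $R$. Hence
$\int_{(R+1)B}|T_{s_n,y_n'}v_n|\,dx\ge c$. By Rellich's theorem, every weak
limit point of $(T_{s_n,y_n'}v_n)$ is nonzero, as required.

If $u$ is a minimizer, the proof of Theorem~\ref{Th:main}(c) gives $J'(u)z=0$
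for $z\in X$. For arbitrary $z\in\Dc$ we have $J'(u)z=J'(u)(g\star z)$, and
averaging over $G$ yields $J'(u)z=0$.
\end{proof}

\section{Minimizing sequences in the Sobolev inequality}\label{sec:scalar}

We finish by recovering the result of Lions mentioned in the introduction;
other recent proofs are given in \cite{DN} and \cite[Section 5]{MS}. The proofs
of Lemmas \ref{lem:trunc} and \ref{lem:ref} remain valid for scalar functions
on $\R^N$ when $3$ is replaced by $N$ and the curl by the gradient.

Let $(u_n)\subset\cD^{1,p}(\R^N)$, $|\nabla u_n|_p=1$ and
$|u_n|_{p^*}\to L:=S_p^{-1/p}$. By Lemma~\ref{lem:ref}, after translations,
dilations and passage to a subsequence, $u_n\to u\ne0$ weakly and a.e. The
Brezis--Lieb lemma \cite{BL} for bounded, a.e.\ convergent sequences in
$L^{p^*}$ says that
$|u_n|_{p^*}^{p^*}=|u|_{p^*}^{p^*}+|u_n-u|_{p^*}^{p^*}+o(1)$. Put
$\alpha:=|\nabla u|_p^p\in(0,1]$. With $z_n$ from Lemma~\ref{lem:trunc},
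\eqref{eq:Sob} gives
\[
L^{p^*}=|u|_{p^*}^{p^*}+\lim_{n\to\infty}|z_n|_{p^*}^{p^*}
\le L^{p^*}\Big(\alpha^{p^*/p}+\big((1-\alpha)^{1/p}+\eps\big)^{p^*}\Big).
\]
Letting $\eps\to0$ we find $\alpha=1$. So $u_n\to u$ in $\cD^{1,p}(\R^N)$, and
$u$ is an optimizer.

\begin{thebibliography}{99}

\bibitem{Aubin} T. Aubin, {\em Probl\`emes isop\'erim\'etriques et espaces de
Sobolev}, J. Differential Geom. 11 (1976), 573--598.

\bibitem{BM} L. Boccardo, F. Murat, {\em Almost everywhere convergence of the
gradients of solutions to elliptic and parabolic equations}, Nonlinear Anal. 19
(1992), 581--597.

\bibitem{BL} H. Brezis, E. H. Lieb, {\em A relation between pointwise
convergence of functions and convergence of functionals}, Proc. Amer. Math.
Soc. 88 (1983), 486--490.

\bibitem{DMM} G. Dal Maso, F. Murat, {\em Almost everywhere convergence of
gradients of solutions to nonlinear elliptic systems}, Nonlinear Anal. 31
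(1998), 405--412.

\bibitem{dVW} S. de Valeriola, M. Willem, {\em On some quasilinear critical
problems}, Adv. Nonlinear Stud. 9 (2009), 825--836.

\bibitem{DN} C. Dietze, P. T. Nam, {\em Minimizing sequences of Sobolev
inequalities revisited}, arXiv:2412.08616.

\bibitem{FLzero} R. L. Frank, M. Loss, {\em Which magnetic fields support a
zero mode?}, J. Reine Angew. Math. 788 (2022), 1--36.

\bibitem{FL} R. L. Frank, M. Loss, {\em Existence of optimizers in a Sobolev
inequality for vector fields}, Ars Inven. Anal. (2022), arXiv:2107.06450.

\bibitem{GMO} P. G\'erard, Y. Meyer, F. Oru, {\em In\'egalit\'es de Sobolev
pr\'ecis\'ees}, S\'eminaire sur les \'Equations aux D\'eriv\'ees Partielles
1996--1997, Exp. IV, \'Ecole Polytechnique, Palaiseau.

\bibitem{Hed} L. I. Hedberg, {\em On certain convolution inequalities}, Proc.
Amer. Math. Soc. 36 (1972), 505--510.

\bibitem{Lieb} E. H. Lieb, {\em Sharp constants in the
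Hardy--Littlewood--Sobolev and related inequalities}, Ann. of Math. 118 (1983),
349--374.

\bibitem{Lions} P.-L. Lions, {\em The concentration-compactness principle in
the calculus of variations. The limit case, Part 1}, Rev. Mat. Iberoamericana 1
(1985), 145--201.

\bibitem{Med} J. Mederski, {\em Critical curl extremals and the hyperbolic
plane}, arXiv:2610.41804.

\bibitem{MS21} J. Mederski, A. Szulkin, {\em A Sobolev-type inequality for the
curl operator and ground states for the curl-curl equation with critical
Sobolev exponent}, Arch. Ration. Mech. Anal. 241 (2021), 1815--1842.

\bibitem{MS} J. Mederski, A. Szulkin, {\em Optimizers in Sobolev-curl
inequalities}, arXiv:2511.01432.

\bibitem{PP} G. Palatucci, A. Pisante, {\em Improved Sobolev embeddings,
profile decomposition, and concentration-compactness for fractional Sobolev
spaces}, Calc. Var. Partial Differential Equations 50 (2014), 799--829.

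\bibitem{Sol} S. Solimini, {\em A note on compactness-type properties with
respect to Lorentz norms of bounded subsets of a Sobolev space}, Ann. Inst. H.
Poincar\'e Anal. Non Lin\'eaire 12 (1995), 319--337.

\bibitem{Stein} E. M. Stein, {\em Singular Integrals and Differentiability
Properties of Functions}, Princeton University Press, 1970.

\bibitem{Talenti} G. Talenti, {\em Best constant in Sobolev inequality}, Ann.
Mat. Pura Appl. 110 (1976), 353--372.

\bibitem{WZ} G. Wang, M. Zhang, {\em The curl--Yamabe problem},
arXiv:2609.13998.

\end{thebibliography}

\end{document}
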